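\documentclass[12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,mathrsfs}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\pS}{\partial_{\rm S}}
\newcommand{\pL}{\partial_{\rm L}}
\newcommand{\dsim}{\stackrel{\cdot}{\sim}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator*{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Limit law and sharp asymptotics of nesting]{Limit law and sharp asymptotics of nesting in the $O(n)$ loop model on maps of arbitrary topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

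\begin{abstract}
We consider the $O(n)$ loop model with bending energy on maps of fixed topology, at a non-generic critical point, for $0<n\le 2$. We find an asymptotic equivalent for the weight of the configurations of volume $V$ having a given nesting graph and given arm lengths, for all total lengths up to $(1-\delta)V$. This yields the joint limit law of the nesting graph and of its arms, explicitly in terms of intersection numbers. The results sharpen those of Borot and Garcia-Failde and correct them on one point: the length of an arm which does not end on a microscopic boundary has a limit law with tail $P^{-3/2}(n/2)^P$, not $(n/2)^P$.
\end{abstract}

\maketitle

\section{Introduction}

Random maps decorated by self-avoiding loops of weight $n$ are a standard discretization of two-dimensional gravity coupled to critical matter. Their generating series were computed first with matrix integrals \cite{GK,EK}, then by cutting the maps along the loops \cite{BBG}, and the topological recursion gives access to them in every topology \cite{BE,BEO}. For $0<n\le2$ the model has critical points at which macroscopic loops survive. They are expected to describe a conformal loop ensemble on a Liouville quantum gravity surface.

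A natural question is how the loops are arranged with respect to the topology. For disks and cylinders, the large deviations of the number of separating loops were found by Borot, Bouttier and Duplantier \cite{BBD}. Budd \cite{Bu1} treated pointed disks of free volume in the rigid model, including $n=2$. In other topologies the arrangement is recorded by a nesting graph, whose arms are chains of parallel loops. For $n<2$, Borot and Garcia-Failde \cite{BGF} determined the power of the volume $V$ which governs each nesting graph, and studied arms of length between $\ln V$ and $o(\ln^2V)$. Their constants are not evaluated, so that the law of the nesting graph remained undetermined, as did the behavior of shorter and longer arms. We settle these questions here.

Much is known directly in the continuum. Kostov \cite{Kos} and Higuchi and Kostov \cite{HK} derived, at a physics level of rigor, Feynman rules for loop gases at fixed cosmological constant. The vertices $\mathcal V_{\hh,d}$ and the loop weight $\lambda(p)$ below are theirs, and the amplitudes behind Corollary~\ref{cor} appear in \cite[Section 6]{HK}. The same vertices are the deformed volumes of Mertens and Turiaci \cite{MT}. In genus $0$ they were recently obtained from Liouville quantum gravity by Sun, Wu and Xu \cite{SWX}; see also \cite{ARS} for the annulus. Our contribution is to prove that these rules govern the discrete model at fixed volume, and to find what replaces them when the arms are long.

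\subsection{Outline and main results}

\subsubsection{Maps and their nesting}
A configuration is a connected map with rooted boundary faces, together with disjoint loops on the dual map which visit only inner triangles. It receives a weight $u$ per vertex, $n\in(0,2]$ per loop, $h>0$ per visited triangle, $\alpha>0$ per pair of consecutive turns of a loop in the same direction, and $g_l\ge0$ per unvisited inner face of degree $l\geq 3$. Finitely many $g_l$ are non-zero; the model of \cite{BGF} has only $g_3$. We fix the genus $\mathsf g$ and the number $k\ge1$ of boundaries, with $\chi=2\mathsf g-2+k>0$. The perimeters are $L_1,\dots,L_k$, and $|L|$ is their sum.

Forget the contractible loops, and sort the others into isotopy classes. Cutting along the classes which are not parallel to a boundary defines a stable graph $\G$ with $k$ legs and edge set $E$. Each vertex $v$ has a genus $\hh_v$ and a valency $d_v$ (legs included), with $2\hh_v-2+d_v>0$. The edges and legs are the \emph{arms}. An edge $e$ carries $P_e\ge1$ loops, and the leg $i$ carries the $P_i\ge0$ loops parallel to the $i$-th boundary. The nesting graph of \cite{BGF} is recovered by adding a leaf at the end of each leg with $P_i\ge1$. We set $|P|=\sum P_e+\sum P_i$; the volume is at least $|P|-O(1)$.

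Let $\mathscr F_{\G,P}(u)$ be the generating series of the configurations realizing $(\G,P)$, and
$$Z_V(\G,P)=[u^V]\,\mathscr F_{\G,P}(u).$$
When $\G$ has automorphisms, the graph of a configuration is identified with $\G$ by a uniformly chosen isomorphism. We denote by $\mathbb P_V$ the probability law proportional to $Z_V$.

\subsubsection{Critical behavior}
The disk generating series has a cut $[\gamma_-,\gamma_+]$ depending on $u$. We always assume that the weights are at a \emph{non-generic critical point}: the series of pointed disks converge for $u<1$, and $\gamma_+$ tends to $\gamma_*=1/((1+\alpha)h)$ as $u\to1^-$. Such points are located in \cite{GK,BBG}. We do not rederive the phase diagram, but we prove everything we need about the approach to these points. Write
$$n=2\cos\pi b,\quad b\in[0,\tfrac12),\qquad \nu=\begin{cases}1-b&\text{dense},\\ 1+b&\text{dilute},\end{cases}\qquad c=\frac{2}{1+\nu-b}\in[1,2).$$

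Three functions of $u$ set the scales: a conformal modulus $\Lambda$, the gap $M=\gamma_*-\gamma_+$, and a coupling $\kappa$ (Section~\ref{Sparam} and Proposition~\ref{disk}). An index $V$ denotes their value at $u_V=1-1/V$. As in \cite{BGF}, $\dsim$ means equivalence up to a positive constant. For $n<2$,
$$e^{-\Lambda_V}\dsim M_V\dsim V^{-c/2},\qquad \kappa_V\dsim V^{c(1+\nu)/2}.$$
For $n=2$ this holds up to powers of $\ln V$. The boundaries $i\in\pS$ are microscopic: $L_i$ is fixed. The others, $i\in\pL$, are macroscopic: $L_iM_V/\gamma_*\to\ell_i\in(0,\infty)$.

To describe the vertices, put
$$\Pi_a(p)=\frac1{2^aa!}\prod_{j=0}^{a-1}\big(p^2+(j+\tfrac12)^2\big),\qquad t_{j+1}=-\Pi_j(\ii\nu)>0\quad(j\ge1).$$
In terms of the intersection numbers of $\psi$-classes on moduli spaces of curves, let
$$\mathsf v_\hh(a)=\Big\langle\tau_{a_1}\cdots\tau_{a_d}\,e^{\sum_{j\ge2}t_j\tau_j}\Big\rangle_\hh,\qquad \mathcal V_{\hh,d}(p)=\sum_a\mathsf v_\hh(a)\prod_{i=1}^d\Pi_{a_i}(p_i).$$
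Intersection numbers of the right degree are positive. Hence $\mathsf v_\hh(a)>0$ if $\sum a_i\le3\hh-3+d$, and it vanishes otherwise. For example,
$$\mathcal V_{0,3}=1,\qquad \mathcal V_{1,1}=\tfrac1{48}(p^2+\nu^2),\qquad \mathcal V_{0,4}=\tfrac12\Big(\sum p_i^2+\nu^2+\tfrac34\Big).$$
Each arm gets one variable $p$, and $\mathcal V_\G(p)=\prod_v\mathcal V_{\hh_v,d_v}$. An arm of length $P$ is weighted by the measure on $\mathbb R_+$
$$\varpi_P(\dd p)=\lambda(p)^P\,p\tanh(\pi p)\,\dd p,\qquad \lambda(p)=\frac{n}{2\cosh\pi p}.$$
Macroscopic boundaries enter through the Bessel function $K_{\ii p}$, in
$$\mathcal K_\eta(p)=\int_{\mathcal H}\frac{\dd s}{2\ii\pi}\,e^ss^{-\eta}\prod_{i\in\pL}\frac{K_{\ii p_i}(\ell_is^{c/2})}{\pi}.$$
Here $\mathcal H$ is oriented upwards and consists of the rays $\arg s=\pm\vartheta$, $|s|\geq1$, joined by an arc through $s=1$, with $\frac\pi2<\vartheta<\frac\pi c$. If $\pL$ is empty, $\mathcal K_\eta=1/\Gamma(\eta)$.

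\begin{theorem}[Limit law]\label{T1}
Under $\mathbb P_V$, the pair $\big(\G,(P_e)_{e\in E\cup\pL}\big)$ converges in law. The limit gives it a probability proportional to the positive and summable weight
$$W(\G,P)=\frac1{|\Aut\G|}\int\mathcal K_{\eta_0}(p)\,\mathcal V_\G(p)\prod_{e\in E\cup\pL}\varpi_{P_e}(\dd p_e),$$
where $p_i=\ii b$ for $i\in\pS$ and $\eta_0=\frac c2\big(\chi(1+\nu)-b|\pS|\big)$. The lengths $(P_i)_{i\in\pS}$ are asymptotically independent of this pair and of each other. If $n<2$, they are asymptotically Gaussian with mean $\Lambda_V\cot(\pi b)/\pi$ and variance $\Lambda_V\cos(\pi b)/(\pi\sin^3\pi b)$. If $n=2$, then $4\pi^2P_i/\ln^2V$ converges to the hitting time of $1$ by a three-dimensional Bessel process started at $0$.
\end{theorem}

The Gaussian behavior is in \cite[Section 7.2]{BGF}. In the simplest topologies, the theorem gives the following numbers.

\begin{corollary}\label{cor}
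Let all boundaries be microscopic. On the sphere with four boundaries, the probability that a loop separates $\{1,2\}$ from $\{3,4\}$ tends to
$$\frac{(1-2b)(3-2b)}{8(1+\nu-3b)}.$$
On the torus with one boundary, the probability that no loop is homologically non-trivial tends to
$$\frac{2\nu-1}{2\nu-1+3(1-2b)(3-2b)}.$$
On the sphere with six boundaries, there is a graph $\G$ whose two edge lengths are not independent under the limit law conditioned on $\G$.
\end{corollary}

For long arms, the variable $p$ is quantized. Let
$$p_m=\frac{\pi m}\Lambda,\qquad \omega_{P,m}=\frac\pi\Lambda\,\lambda(p_m)^P\,p_m\tanh(\pi p_m),\qquad \beta=\frac1\pi\arccot\frac{\pi P}\Lambda\in(0,\tfrac12].$$
For $P\ge1$, let $\varpi_P^\Lambda$ be the measure with mass $\omega_{P,m}$ at $p_m$, $m\ge1$, and
$$I_P=\sum_{m\ge1}\omega_{P,m},\qquad A_P=\sum_{m\ge1}(-1)^{m+1}\omega_{P,m}.$$
For $P=0$, set $\varpi_0^\Lambda=\varpi_0$, $I_0=1$ and $A_0=e^{-\Lambda/2}$. A microscopic boundary also has a non-universal amplitude $\varphi_{L}(p)$, defined in \eqref{phi} and positive on $\ii[0,\frac12]$.

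\begin{theorem}[Arms up to $\ln^3V$]\label{T2}
Uniformly for $|P|=O(\ln^3V)$,
$$Z_V(\G,P)\sim\frac{\gamma_*^{|L|}\kappa_V^\chi}{V|\Aut\G|}\prod_{i\in\pS}A_{P_i}\,\varphi_{L_i}(\ii\beta_i)\int\mathcal K_\eta(p)\,\mathcal V_\G(p)\prod_{e\in E\cup\pL}\varpi^\Lambda_{P_e}(\dd p_e).$$
Here $\Lambda=\Lambda_V$, $p_i=\ii\beta_i$ for $i\in\pS$, and
$$\eta=\frac c2\Big(\chi(1+\nu)-\sum_{i\in\pS}\beta_i+\frac{\pi^4|P|}{\Lambda^3}\Big).$$
The ratio of the integral to $\prod_{e\in E\cup\pL}I_{P_e}$ is bounded above and below by positive constants.
\end{theorem}

The sums $A_P$ and $I_P$ are easy to evaluate (Section~\ref{Sarms}). For $P=o(\Lambda^2)$,
\begin{equation}\label{AI}
A_P\sim2\beta\sin(\pi\beta)\,\frac{P^Pe^{-P}}{P!}\Big(\frac n{2\cos\pi\beta}\Big)^Pe^{-\beta\Lambda},\qquad I_P\sim\frac{(n/2)^P}{\sqrt{2\pi^3}\,P^{3/2}},
\end{equation}
the second formula requiring $P\to\infty$. For $P\asymp\Lambda^2$ they are theta series, and beyond this scale the mode $m=1$ dominates. With $P=\Lambda y/\pi$, the last two factors of $A_P$ equal $e^{-b\Lambda-\Lambda J(y)/\pi}$, where
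$$J(y)=y\ln\frac{2y}{n\sqrt{1+y^2}}+\arccot y-\pi b$$
is the rate function of \cite{BBD}. So Theorem~\ref{T2} confirms the powers of $V$ in \cite[Theorems 1.2 and 1.4]{BGF}, and supplies the constants. It also shows that the equivalent stated in \cite[Theorem 1.4]{BGF} lacks a factor $P_e^{-3/2}$ for each arm which does not end on a microscopic boundary. The reason is that the series $\sum_Ps^P\omega_{P,m}$ have poles which accumulate, as $V\to\infty$, to a cut starting at $s=2/n$. There is no pole at that point.

Still longer arms take up a positive fraction of the volume in a diffuse way, and the asymptotics are given by a saddle point. Let
$$\lambda_1(u)=\lambda(\pi/\Lambda(u)),\qquad \Phi(u)=\lambda_1(u)^{|P|}\gamma_+(u)^{|L|}.$$

\begin{theorem}[Arms beyond $\ln^3V$]\label{T3}
Assume $|P|/\ln^3V\to\infty$ and $|P|\le(1-\delta)V$ for some $\delta>0$. Then $\Phi(u)u^{-V}$ has a unique minimizer $r\in(0,1)$, and
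$$Z_V(\G,P)\sim\frac{\mathscr F_{\G,P}(r)\,r^{-V}}{\sqrt{2\pi\,(u\partial_u)^2\ln\Phi(r)}},$$
where $\mathscr F_{\G,P}(r)=\Phi(r)V^{O(1)}$ is given exactly by Proposition~\ref{exact}. In particular, if $|P|=o(V)$,
$$\ln\mathbb P_V[\G,P]=-|P|\ln\frac2n-(1+o(1))\,\frac{2\pi^4|P|}{c^2\ln^2(V/|P|)}.$$
If $|P|/V\to y\in(0,1)$, then $V^{-1}\ln\mathbb P_V[\G,P]\to\min_{0<u<1}\big(y\ln\lambda_1(u)-\ln u\big)$.
\end{theorem}

We do not treat marked points, loops crossing faces of higher degree, or the degenerate range $|P|=V-o(V)$.

\subsubsection{Steps of the proofs}
Section~\ref{S2} recalls the nested loop approach, and controls the generating series away from the positive axis by a substitution argument. In Section~\ref{S3} we diagonalize the operator which adds a loop to an arm, and obtain an exact formula for $\mathscr F_{\G,P}$. We use the elliptic parametrization of \cite{EK,BBG}; a similar diagonalization in the Dirichlet space was used by Budd for winding walks \cite{Bu2}. Section~\ref{S4} gives the critical behavior of the disk and of the vertices. Section~\ref{S5} gives that of the arms, uniformly in their length. Coefficients are extracted in Section~\ref{S6}, by the methods of \cite{FS}.

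Below, $C$ and $\delta$ denote large and small positive constants, independent of $V$, $P$ and the macroscopic perimeters. To prove a uniform statement, we freely pass to subsequences along which the parameters have finite or infinite limits.

\section{The nested loop approach}\label{S2}

\subsection{Usual maps}
The facts in this subsection, up to Lemma~\ref{pos}, are taken from \cite[Sections 2, 3 and 6]{BBG} and \cite[Chapter 3]{Ey}; see also \cite[Sections 2 and 3]{BGF}. The triangles visited by a loop form a ring. Rings with sides of lengths $l,l'$ are counted by the positive coefficients $R_{l,l'}$ of
$$\mathbf R(x,y)=-n\ln\big((1-\alpha hx)(1-\alpha hy)-h^2xy\big),$$
which converges for $|x|,|y|<\gamma_*$. Let $F_l$ be the series of disks of perimeter $l$, with $F_0=u$. Filling in the contractible loops leaves usual maps (maps without loops) with face weights $G_l=g_l+l\sum_{l'}R_{l,l'}F_{l'}>0$, $l\ge1$. Set
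$$U(x)=\frac{x^2}2-\sum_lG_l\frac{x^l}l,\qquad U_0(x)=\frac{x^2}2-\sum_lg_l\frac{x^l}l.$$

Write $\gamma=[\gamma_-,\gamma_+]$, $\gamma_\pm=\mathfrak s\pm2\mathfrak r$ and $\sigma(x)=\sqrt{(x-\gamma_+)(x-\gamma_-)}\sim x$. For $f$ holomorphic near $\gamma$, put $x=\mathfrak s+\mathfrak r(z+z^{-1})$ with $|z|\geq 1$, and
$$f(x)=\sum_{j\in\mathbb Z}(f)_jz^j,\qquad f^{\rm out}(x)=\sum_{j\ge1}(f)_jz^{-j},\qquad \langle f,g\rangle=\sum_{j\ge1}j(f)_j(g)_j=\oint_\gamma\frac{f^{\rm out}\,\dd g}{2\ii\pi}.$$
Then $\mathfrak s$ and $\mathfrak r^2=u+O(u^2)$ are power series in $u$ with nonnegative coefficients, which solve
\begin{equation}\label{ends}
(U')_0=0,\qquad \mathfrak r\,(U')_1=u.
\end{equation}
The $F_l$ are the moments of a measure $\mu$ on $\gamma$, which satisfies
\begin{equation}\label{mu}
\mu(f)=u\,(f)_0-\langle f,U\rangle,\qquad \frac{\dd\mu}{\dd x}=\frac{Q(x)}{2\pi}\sqrt{(\gamma_+-x)(x-\gamma_-)}.
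\end{equation}
Here $Q(x)=\oint\frac{U'(y)}{(y-x)\sigma(y)}\frac{\dd y}{2\ii\pi}$, on a contour surrounding $\gamma$ and $x$.

Let $\mathcal F^{(\hh,d)}_{l_1,\dots,l_d}$ count the usual maps of genus $\hh$ with $d$ boundaries, and let $\mathcal F^{(\hh,d)}(x_1,\dots,x_d)$ be its generating series in $\prod x_i^{-l_i-1}$. These series converge for $u<1$ and large $x_i$. For cylinders, $\mathcal F^{(0,2)}_{l,l'}=\langle x^l,x^{l'}\rangle$. For $2\hh-2+d>0$, the topological recursion reads
\begin{multline}\label{TR}
\mathcal F^{(\hh,d)}(x,x_I)=\sum_{\varepsilon=\pm}\Res_{y=\gamma_\varepsilon}\frac{\dd y}{(x-y)\sigma(x)Q(y)}\Big[\mathcal F^{(\hh-1,d+1)}(y,y,x_I)\\+\sum_{\substack{\hh'+\hh''=\hh\\ I'\sqcup I''=I}}\overline{\mathcal F}^{(\hh',1+|I'|)}(y,x_{I'})\,\overline{\mathcal F}^{(\hh'',1+|I''|)}(y,x_{I''})\Big].
\end{multline}
Disks are excluded from the sum, and $\overline{\mathcal F}=\mathcal F$ except for cylinders. With $\Delta=\gamma_+-\gamma_-$, the initial data are $\mathcal F^{(0,2)}(y,y)=\Delta^2/(16\sigma(y)^4)$ and
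$$\overline{\mathcal F}^{(0,2)}(y,x)=\frac{(y-\gamma_+)(x-\gamma_-)+(y-\gamma_-)(x-\gamma_+)}{4(x-y)^2\sigma(x)\sigma(y)}.$$

We also use the Witten--Kontsevich theorem \cite{Kon} in the following form \cite[Chapter 6]{Ey}. Put $\mathsf c_a=\Gamma(a+\frac32)/\sqrt{2\pi}$. Consider \eqref{TR} with the single branch point $0$ and the data $\sigma(x)=\sqrt x$,
\begin{equation}\label{WK}
\overline{\mathcal F}^{(0,2)}=\frac{x+y}{4(x-y)^2\sqrt{xy}},\quad \mathcal F^{(0,2)}(y,y)=\frac1{16y^2},\quad Q(y)=2\sqrt2\Big(1-\sum_{j\ge1}\frac{t_{j+1}y^j}{(3/2)_j}\Big).
\end{equation}
Then, for arbitrary $t_j$, its solution is $\sum_a\mathsf v_\hh(a)\prod_i\mathsf c_{a_i}x_i^{-a_i-3/2}$.

\begin{lemma}\label{pos}
For $0<u<1$ we have $|\gamma_-|<\gamma_+<\gamma_*$, and $\gamma_-$ tends to a limit $\gamma_-^*\in(-\gamma_*,\gamma_*)$ as $u\to1$. Moreover $Q(\gamma_+)>0$, and $Q(x)\ge G_3(\gamma_+-x)$ on $\gamma$.
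\end{lemma}
\begin{proof}
The first claims hold because $\mathfrak s\ge G_1>0$ and $\mathfrak r$ are increasing in $u$. An integration by parts gives $Q(\gamma_+)=(U'')_0+(U'')_1$. Since the $G_l$ increase with $u$, differentiating \eqref{ends} gives
$$(U'')_0\,\mathfrak s'+2(U'')_1\,\mathfrak r'\ge0,\qquad (U'')_1\,\mathfrak s'+2(U'')_0\,\mathfrak r'\ge1/\mathfrak r.$$
The sum is $Q(\gamma_+)\gamma_+'\ge1/\mathfrak r$, so $Q(\gamma_+)>0$. Next, $1/\sigma(x)=\sum_l(x^l)_0\,x^{-l-1}$ has nonnegative coefficients. Hence $Q(x)=1-\sum_{j\ge0}Q_jx^j$ with $Q_j\ge G_{j+2}$. For $|x|\le\gamma_+$ this gives $Q(x)-Q(\gamma_+)\ge G_3(\gamma_+-x)$.
\end{proof}

\subsection{Gluing along a nesting graph}
View $\mathcal F^{(\hh,d)}$ as a multilinear form on functions, with value $\mathcal F^{(\hh,d)}_{l_1,\dots,l_d}$ on the monomials $x^{l_1},\dots,x^{l_d}$. Gluing a cylinder and then a ring is the operator
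$$\mathcal Tf(x)=\langle\mathbf R(x,\cdot),f\rangle.$$
The decomposition of a configuration along its non-contractible loops \cite[Section 2.3]{BGF} then says the following. The series $|\Aut\G|\,\mathscr F_{\G,P}$ is obtained by placing $\mathcal F^{(\hh_v,d_v)}$ at each vertex, the function $\mathcal T^{P_i}x^{L_i}$ on each leg, and the kernel $(\mathcal T^{P_e-1}\otimes1)\mathbf R$ on each edge. In the basis of monomials all terms are nonnegative, and the sum converges for $u<1$ because $\gamma_+<\gamma_*$.

\subsection{Away from the positive axis}

\begin{lemma}\label{bubble}
\emph{(a)} For $r<1$ bounded away from $0$ and $|\phi|\le\pi$,
$$|\mathscr F_{\G,P}(re^{\ii\phi})|\le\mathscr F_{\G,P}(r)\,e^{-\delta|P|\phi^2}.$$
\emph{(b)} For each $\delta_0>0$ there are $\delta_1>0$ and $r_1<1$, independent of $P$ and $L$, such that $\mathscr F_{\G,P}$ extends holomorphically to $\{|u|\le1+\delta_1,\ |1-u|\ge\delta_0\}$ and is bounded there by $\mathscr F_{\G,P}(r_1)$.
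\end{lemma}
\begin{proof}
Call bubble a loop of length two around a single vertex. Its two triangles form a digon of weight $\mathfrak bu$, with $\mathfrak b=n\alpha^2h^2$. We have $\mathfrak b<1$, because $\mathfrak bu\le G_2<1-G_3\gamma_+$ for all $u<1$ by the proof of Lemma~\ref{pos}. Collapse every bubble to an edge. This changes no other ring, so it creates no bubble and preserves $(\G,P)$. It is undone by inserting a sequence of bubbles in each edge not crossed by a loop. Therefore
$$\mathscr F_{\G,P}(u)=\sum_{\mathfrak c}{\rm wt}(\mathfrak c)\,u^{V(\mathfrak c)}(1-\mathfrak bu)^{-N(\mathfrak c)},$$
where $\mathfrak c$ runs over the configurations without bubbles, ${\rm wt}(\mathfrak c)\geq0$, and $N(\mathfrak c)$ is the number of uncrossed edges.

Both sides of a non-contractible ring have positive length, so $N\ge|P|$. This gives (a). There are as many crossed edges as visited triangles, so Euler's formula gives $N\ge V$. Each term is thus a monomial in $u/(1-\mathfrak bu)$ and $1/(1-\mathfrak bu)$. On the compact set $\{|u|\le1,\ |1-u|\ge\delta_0\}$, both have modulus strictly less than their value at $u=1$. By continuity we get (b).
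\end{proof}

\section{Exact solution for the arms}\label{S3}

\subsection{Diagonalization}\label{Sparam}
In the coordinate
$$X=\frac{1-(1+\alpha)hx}{1+(1-\alpha)hx},$$
the involution $\varsigma$ defined by the singular locus $y=\varsigma(x)$ of $\mathbf R$ is $X\mapsto-X$. The cut is $[X_+,X_-]$, with $0<X_+<X_-$. There are unique $X_0,\Lambda>0$ such that
$$X(\xi)=X_0\sum_{j\in\mathbb Z}\sech\big(\xi-(2j+1)\Lambda\big)$$
satisfies $X(0)=X_+$ and $X(\Lambda)=X_-$. Indeed, this is the Jacobi function $1/{\rm dn}$ up to scaling. It is even, $2\Lambda$-periodic and increasing on $[0,\Lambda]$, and $X(\xi+\ii\pi)=-X(\xi)$. It maps the cylinder $\{0<\Im\xi<\pi\}/2\Lambda\mathbb Z$ conformally onto the complement of $\pm[X_+,X_-]$ in the sphere. We write $x(\xi)$ for the corresponding value of $x$, and $q=e^{-2\Lambda}$.

The functions $e_m=\cos p_m\xi$ are holomorphic in $x$ near $\gamma$. Any function $f$ holomorphic near $\gamma$ has an expansion, convergent near $\gamma$,
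$$f={\rm const}+\frac{2\pi}\Lambda\sum_{m\ge1}\tilde f_m\,e_m,\qquad \tilde f_m=\frac1{2\pi}\int_{-\Lambda}^\Lambda f\cos(p_m\xi)\,\dd\xi.$$

\begin{lemma}\label{diag}
For $m\ge1$,
$$\mathcal Te_m=\lambda(p_m)e_m-\tfrac n2(e_m)_0,\qquad \langle e_m,f\rangle=\tfrac12p_m\tanh(\pi p_m)\,\tilde f_m.$$
\end{lemma}
\begin{proof}
The function $\cos p_m(\xi-\ii\pi)/\cosh\pi p_m$ is invariant under $\xi\mapsto2\ii\pi-\xi$. It is therefore holomorphic in $x$ on the complement of $\gamma$ in the sphere. Its two boundary values on $\gamma$ add up to $2e_m$. Hence
\begin{equation}\label{out}
2e_m^{\rm out}+(e_m)_0=\frac{\cos p_m(\xi-\ii\pi)}{\cosh\pi p_m}=e_m+\ii\tanh(\pi p_m)\sin p_m\xi.
\end{equation}
Insert this in $\langle e_m,f\rangle=-\oint_\gamma f\,\dd e_m^{\rm out}/(2\ii\pi)$, where $\xi$ runs from $\Lambda$ to $-\Lambda$, to get the second formula. Up to a function of $x$, we have
$$\mathbf R(x,y)=-n\ln(\varsigma(x)-y)=n\sum_{j\geq1}\frac{z(y)^j+z(y)^{-j}}{j\,z(\varsigma(x))^{j}}.$$
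So $\mathcal Tf=n\,f^{\rm out}\circ\varsigma$, and $\varsigma$ acts by $\xi\mapsto\xi+\ii\pi$. This gives the first formula.
\end{proof}

\subsection{The vertices}
Introduce the elementary blocks
$$B_{+,a}(x)=\frac{\mathsf c_a\,M^{a+1/2}\Delta^{1/2}}{(x-\gamma_+)^{a+1}\sigma(x)},\qquad B_{-,a}(x)=\frac{M^{1/2}}{(x-\gamma_-)^{a+1}\sigma(x)},$$
and the linear forms $D_{\varepsilon,a}(f)=\oint_\gamma fB_{\varepsilon,a}\,\dd x/(2\ii\pi)$, which vanish on constants. The following structure goes back to \cite{ACKM}.

\begin{lemma}\label{struct}
For $2\hh-2+d>0$,
$$\mathcal F^{(\hh,d)}=\sum_{\varepsilon,a}\mathsf C_\hh(\varepsilon,a)\prod_{i=1}^dB_{\varepsilon_i,a_i}(x_i),\qquad \sum a_i\le3\hh-3+d.$$
In the terms with $\sum a_i=3\hh-3+d$, all signs are equal. When they are $+$, the coefficient is positive for $0<u<1$.
\end{lemma}
\begin{proof}
Use induction in \eqref{TR}. At $y=\gamma_\varepsilon$, the block $B_{\varepsilon,a}$ has a pole of order $a+\frac32$, and $B_{-\varepsilon,a}$ one of order $\frac12$. The coefficient of $(y-\gamma_\varepsilon)^{j-1/2}$ in $\overline{\mathcal F}^{(0,2)}(y,x)$ is a combination of the $B_{\varepsilon,a}(x)$ with $a\le j$. A pole of order $a+1$ in the bracket produces blocks $B_{\varepsilon,a'}(x)$ with $a'\le a$. This gives the bound on the degree. Equality requires all signs to agree, and involves only the leading terms at $\gamma_\varepsilon$. The terms of top degree thus obey the recursion \eqref{WK} with constant $Q$, up to scaling. Since $Q(\gamma_+)>0$, for the sign $+$ they are positive multiples of $\langle\tau_{a_1}\cdots\tau_{a_d}\rangle_\hh$.
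\end{proof}

We have $\oint_\gamma e_m^{\rm out}B_{\varepsilon,a}\,\dd x=0$, by decay at infinity. By \eqref{out} we may then replace $e_m$ by $-\ii\tanh(\pi p_m)\sin p_m\xi$ in $D_{\varepsilon,a}(e_m)$. The integrand becomes single-valued near $\gamma$, with a pole only at $\gamma_\varepsilon$. Hence
\begin{equation}\label{Dem}
D_{\varepsilon,a}(e_m)=-\ii\tanh(\pi p_m)\Res_{x=\gamma_\varepsilon}\sin(p_m\xi)B_{\varepsilon,a}\,\dd x=\tfrac12\varepsilon^mp_m\tanh(\pi p_m)\,\Pi_{\varepsilon,a}(p_m),
\end{equation}
where $\Pi_{\varepsilon,a}$ is an even polynomial of degree at most $2a$, independent of $m$.

\begin{proposition}\label{exact}
For $0<u<1$,
$$\mathscr F_{\G,P}=\frac1{|\Aut\G|}\sum_{\varepsilon,a}\ \prod_v\mathsf C_{\hh_v}(\varepsilon,a)\prod_{e\in E}\mathcal E_e\prod_{i=1}^k\mathcal L_i.$$
The sum is over a label $(\varepsilon,a)$ for each half-edge and each leg, and
\begin{align*}
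\mathcal E_e&=\sum_{m\ge1}\omega_{P_e,m}\,(\varepsilon\varepsilon')^m\,\Pi_{\varepsilon,a}(p_m)\,\Pi_{\varepsilon',a'}(p_m),\\
\mathcal L_i&=D_{\varepsilon,a}(\mathcal T^{P_i}x^{L_i})=\sum_{m\ge1}\omega_{P_i,m}\,\varepsilon^m\,\Pi_{\varepsilon,a}(p_m)\,\widetilde{(x^{L_i})}_m.
\end{align*}
\end{proposition}
\begin{proof}
By Lemma~\ref{diag}, the $e_m$ are orthogonal and $\langle e_m,e_m\rangle=\Lambda p_m\tanh(\pi p_m)/(4\pi)$. Up to functions of one variable, the kernel on an edge is $\sum_m\lambda(p_m)^{P_e}e_m\otimes e_m/\langle e_m,e_m\rangle$. Insert this and the expansion of $x^{L_i}$ in the gluing formula, then use Lemma~\ref{struct} and \eqref{Dem}.
\end{proof}

\section{Critical behavior (disregarding nesting)}\label{S4}

\subsection{The disk}
Write $\mu=\rho(\xi)\,\dd\xi$ on $[0,\Lambda]$. By \eqref{mu}, $\rho$ is even, $2\Lambda$-periodic and analytic, and $\rho(0)=\rho(\Lambda)=0$. We define $\kappa=2/(\pi\rho''(0))$. As $u\to1$, we have $\Lambda\to\infty$ and $X_0\to X_0^*=X(\gamma_-^*)$. For triangulations and $n<2$, the exponents in the next statement are those of \cite{BBG,BBD}.

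\begin{proposition}\label{disk}
As functions of $\Lambda$, the quantities $u$, $X_0$ and $\rho$ (near $\xi=0$ and $\xi=\Lambda$) extend holomorphically to a half-strip $\Re\Lambda>\Lambda_1$, $|\Im\Lambda|<\pi$. There is $\nu\in\{1-b,1+b\}$ such that, as $\Lambda\to\infty$ in it,
$$M\dsim e^{-\Lambda},\qquad X_0=X_0^*+O(M),\qquad \kappa\dsim\Lambda^{-\iota}e^{(1+\nu)\Lambda},\qquad 1-u\dsim\Lambda^{\iota'}e^{-2\Lambda/c}.$$
Here $\iota=\iota'=0$ if $n<2$, while $\iota\in\{0,1\}$ and $\iota'=\iota+1$ if $n=2$. Moreover, locally uniformly,
$$\kappa\rho(\xi)\to\frac{\sinh\xi\,\sinh\nu\xi}{\pi\nu},$$
and $\rho(\Lambda+\zeta)$ converges near $\zeta=0$ to a function with a zero of order exactly two.
\end{proposition}
\begin{proof}
\emph{Step 1: the linear equation.} Since $U=U_0-\int\mathbf R(\cdot,y)\mu(\dd y)$ up to a constant, \eqref{mu} reads
\begin{equation}\label{lin}
\mu(f-\mathcal Tf)=u(f)_0-\langle f,U_0\rangle.
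\end{equation}
We first solve this with $(X_0,\Lambda,u)$ as independent parameters. Put $\zeta=\xi-\Lambda-\ii\pi$. By Lemma~\ref{diag} and \eqref{out}, the unique solution has mass $u$ and, for $m\ge1$,
$$\mu(e_m)=\frac{(-1)^m\mathcal N(p_m)}{\cosh\pi p_m-n/2},\qquad \mathcal N(p)=\oint\cos(p\zeta(x))\Big(\frac{(2-n)u}x-U_0'(x)\Big)\frac{\dd x}{4\ii\pi}.$$
The contour is a large circle. The function $X=-X_0\sum_j\sech(\zeta-2j\Lambda)$ is holomorphic in $q$, and at $q=0$ it gives $\cosh\zeta=-X_0/X$. The point $x=\infty$ is not in $X^{-1}[0,X_0^*]$. So at criticality it corresponds to $\cosh\zeta_\infty\in(-1,\infty)$: either $\zeta_\infty$ is real, or it is imaginary with $|\zeta_\infty|<\pi$. It follows that $\mathcal N$ is even and entire in $p$, and holomorphic in $(X_0,u,q)$ near $(X_0^*,1,0)$, with
$$|\mathcal N(p)|\le Ce^{(\pi-\delta)|\Re p|+C|\Im p|}.$$

Let $\varrho(y)=\frac1\pi\int_{\mathbb R}\frac{\mathcal N(p)e^{\ii py}}{\cosh\pi p-n/2}\dd p$. If $n<2$, the formula for $\mu(e_m)$ also holds for $m=0$. Poisson summation then gives $\rho(\xi)=\sum_j\varrho(\xi-(2j+1)\Lambda)$. For large $y$, residues give the convergent expansion
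$$\varrho(y)=\sum_{\beta\in\{b,2-b,2+b,4-b,\dots\}}H_\beta e^{-\beta y},\qquad H_\beta=\frac{2\mathcal N(\ii\beta)}{\pi\sin\pi\beta}.$$
If $n=2$, then $\mathcal N$ does not depend on $u$ and has a double zero at $0$, and $\varrho(y)=\sum_{j\ge1}(H_{2j}+H'_{2j}y)e^{-2jy}$. The mode $m=0$ adds to $\rho$ the constant $H_0/\Lambda$, where $H_0=u-\mathcal N''(0)/\pi^2$.

These expansions continue $\rho$ to complex $\Lambda$. Put $\Omega=1/\sinh b\Lambda$ if $n<2$, and $\Omega=1/\Lambda$ if $n=2$. For bounded $\xi$,
\begin{equation}\label{rho1}
\rho(\xi)=H_b\Omega\cosh b\xi+\rho_1(\xi),\qquad \rho(\Lambda)=\varrho(0)+H_b\Omega e^{-b\Lambda}+O(\Lambda q),
\end{equation}
where $\rho_1=O(\Lambda e^{-(2-b)\Lambda})$ collects the terms with $\beta\ge2-b$. At the critical point $\partial_uH_b>0$. This is clear for $n=2$. For $n<2$ it follows from $\partial_u\mathcal N(\ii b)=(1-\frac n2)\cosh b\zeta_\infty$ and $b<\frac12$.

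\emph{Step 2: moving the endpoints.} For fixed $U$, the linear form $f\mapsto u(f)_0-\langle f,U\rangle$ has Stieltjes transform
$$\frac1{\sigma(x)}\Big(u+\oint_\gamma\frac{U'(y)\sigma(y)}{2(x-y)}\frac{\dd y}{2\ii\pi}\Big).$$
Its derivative in $\gamma_\varepsilon$ is $\frac1{2(x-\gamma_\varepsilon)\sigma(x)}\big(u+\oint_\gamma\frac{U'(y)\sigma(y)}{2(\gamma_\varepsilon-y)}\frac{\dd y}{2\ii\pi}\big)$. The last factor is the coefficient of $1/\sigma$ in the singularity at $\gamma_\varepsilon$. It vanishes at the physical values of the parameters, that is, those coming from the model. There, $\partial_{\gamma_\varepsilon}\mu$ has mass $0$ and solves the homogeneous version of \eqref{lin}. It is therefore zero. So the density $\rho(\xi)/X'(\xi)$ is stationary at fixed $X$. Looking at its inverse square root singularities, we get at physical points
\begin{equation}\label{var}
\dd\rho(0)=\partial_u\rho(0)\,\dd u+\frac{\rho''(0)}{2X''(0)}\dd X_+,\qquad \dd\rho(\Lambda)=\partial_u\rho(\Lambda)\,\dd u+\frac{\rho''(\Lambda)}{2X''(\Lambda)}\dd X_-.
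\end{equation}
As $\Lambda\to\infty$, we have $X''(0)\sim X_+\sim4X_0e^{-\Lambda}$ and $X''(\Lambda)\sim-X_0$.

\emph{Step 3: implicit functions.} Physical points solve
$$\mathcal Z_+:=\rho(0)/\Omega=0,\qquad \mathcal Z_-:=\rho(\Lambda)-e^{-b\Lambda}\rho(0)=0.$$
By \eqref{rho1}, $(\mathcal Z_+,\mathcal Z_-)$ converges to $(H_b,\varrho(0))|_{q=0}$ near $(X_0,u)=(X_0^*,1)$, with error $O(\Lambda^2q^{1-b})$. We compute the Jacobian of the limit along physical points. There, $\rho=\rho_1-\rho_1(0)\cosh b\xi$, so $\rho''(0)=o(\Omega)$. Also $\rho''(\Lambda)\asymp Q(\gamma_-)$ is bounded below, by Lemma~\ref{pos}. By \eqref{var}, $\partial_{X_0}\mathcal Z_+$ tends to $0$, while $\partial_{X_0}\mathcal Z_-$ stays away from $0$. Since $\partial_uH_b>0$, the Jacobian is invertible. So the system has a unique nearby solution, holomorphic on a half-strip, with
\begin{equation}\label{close}
|X_0-X_0^*|+|u-1|=O(\Lambda^2q^{1-b})=O(e^{-\Lambda}).
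\end{equation}
It contains the physical points. We also get $M\dsim X_+\dsim e^{-\Lambda}$, and the claim on $\rho(\Lambda+\zeta)$.

\emph{Step 4: the leading term.} Let $n<2$. The term $\beta=1+\nu$, for $\nu=1\mp b$, contributes to $\rho_1-\rho_1(0)\cosh b\xi$ the quantity
$$H_{1+\nu}\frac{\cosh(1+\nu)\xi-\cosh b\xi}{\sinh(1+\nu)\Lambda}=\frac{2H_{1+\nu}}{\sinh(1+\nu)\Lambda}\sinh\xi\,\sinh\nu\xi.$$
If $H_{2-b}\ne0$ at the critical point, $\nu=1-b$ dominates: this is the dense phase. Otherwise, by \eqref{close}, that term is $O(\Lambda^2e^{-(4-3b)\Lambda})=o(e^{-5\Lambda/2})$. But Lemma~\ref{pos} gives $\rho(1)\ge\delta M^{5/2}$ at physical points. So $H_{2+b}\ne0$ at the critical point, and $\nu=1+b$ dominates: this is the dilute phase. For $n=2$,
$$\rho=4q(H_2'\Lambda+H_2)\sinh^2\xi-2qH_2'\,\xi\sinh2\xi+O(\Lambda q^2).$$
The same argument shows that $H_2'$ (then $\iota=1$) or else $H_2$ (then $\iota=0$) is non-zero at the critical point. This proves the claims on $\rho$ and $\kappa$; the constant is positive because $\rho\ge0$.

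Finally, \eqref{var} gives $\partial_u\rho(0)\,u'(\Lambda)=-\rho''(0)X_+'(\Lambda)/(2X''(0))$ for real $\Lambda$, hence for complex $\Lambda$. By \eqref{close} and Cauchy's estimate, $X_+'\sim-X_+$. Thus $u'(\Lambda)\dsim\rho''(0)/\Omega$, and we integrate from $\Lambda$ to $+\infty$.
\end{proof}

In particular $-\frac c2\ln(1-u)$ has derivative $1+o(1)$ in $\Lambda$, and can be inverted. So $\Lambda(u)$ is holomorphic in a sector $0<|1-u|\le\delta_0$, $|\arg(1-u)|\le\vartheta$, where
\begin{equation}\label{sector}
\Lambda'(u)\sim\frac c{2(1-u)},\qquad |\Im\Lambda|\le\frac\pi2-\delta.
\end{equation}

\subsection{The vertices}

\begin{lemma}\label{vert}
As $\Lambda\to\infty$ in the half-strip,
$$\mathsf C_\hh(\varepsilon,a)=\kappa^{2\hh-2+d}\big(\mathsf v_\hh(a)\mathbf 1_{\varepsilon=(+,\dots,+)}+o(1)\big).$$
Moreover $\Pi_{+,a}=\Pi_a+O(M)$ and $\Pi_{-,a}=O(M^{1/2})$, coefficient by coefficient.
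\end{lemma}
\begin{proof}
Near $\gamma_+$, put $x=\gamma_++M\mathsf x$. Then $\mathsf x=(1-\cosh\xi)(1+O(M))$. On a small fixed circle in $\mathsf x$, we have $MB_{+,a}=\mathsf c_a\mathsf x^{-a-3/2}+O(M)$ and $MB_{-,a}=O(M)$. We use the hypergeometric expansion
\begin{equation}\label{hyp}
\frac{\sin p\xi}{2p\sinh(\xi/2)}=\sum_{a\ge0}\frac{\Pi_a(p)}{(3/2)_a}(1-\cosh\xi)^a.
\end{equation}
Inserted in \eqref{Dem}, it gives the claim on $\Pi_{+,a}$, since $\sqrt2\,\mathsf c_a=\frac12(3/2)_a$. On a small fixed circle around $\gamma_-$, all blocks are $O(M^{1/2})$, which gives the claim on $\Pi_{-,a}$.

By \eqref{mu} and Proposition~\ref{disk},
$$\kappa\,\Delta^{1/2}M^{3/2}Q\to2\sqrt2\,\frac{\sinh\nu\xi}{2\nu\sinh(\xi/2)}.$$
By \eqref{hyp} at $p=\ii\nu$, this is the function $Q$ of \eqref{WK}. We now use induction in \eqref{TR}. In the residue at $\gamma_+$, the rescaled kernel and initial data converge to those of \eqref{WK}, and each step brings a factor $\kappa$. In the residue at $\gamma_-$, $1/Q$ is bounded. Expressing the result in the blocks $B_{-,a}$ costs at most $|M|^{-1/2}$ for the kernel, and the same for each factor $\overline{\mathcal F}^{(0,2)}$. So this step brings a factor $O(M^{-3/2})$, which is $o(\kappa)$ because $\nu>\frac12$.
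\end{proof}

\section{Critical behavior of nestings}\label{S5}

In this section $\Lambda\to+\infty$ is real, and $w$ stays in a compact subset of $\{|\Im w|<\pi/2\}$. A prime now denotes a quantity evaluated at $\Lambda'=\Lambda+w$. A bar denotes division by $\lambda(p_1)^P$, or by $\lambda(p_1')^P$ for primed quantities. All estimates are uniform in $w$ and $P$.

\subsection{Arms}\label{Sarms}

\begin{lemma}\label{armI}
For $P\ge1$ we have $\bar I_P\asymp\min(P,\Lambda^2)^{-3/2}$, and for each $N$,
$$\sum_m\bar\omega_{P,m}(1+p_m)^N=O(\bar I_P),\qquad \sum_m|\bar\omega'_{P,m}-\bar\omega_{P,m}|(1+p_m)^N=o(\bar I_P).$$
The measure $\varpi_P^\Lambda$ converges to $\varpi_P$ if $P$ is fixed, and $\varpi_P^\Lambda/I_P$ concentrates at $0$ if $P\to\infty$. The second formula of \eqref{AI} holds.
\end{lemma}
\begin{proof}
The argument of $p_1'$ tends to $0$, so $\Re(p_1'\tanh\pi tp_1')\ge\frac12p_1\tanh\pi tp_1$ for $t\ge1$. Integrating over $t\in[1,m]$ gives
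$$|\lambda(p_m')/\lambda(p_1')|\le\big(\lambda(p_m)/\lambda(p_1)\big)^{1/2}.$$
If $P=o(\Lambda^2)$, this dominates the sums, which are Riemann sums in the variable $\sqrt P\,p_m$. Where that variable is bounded, $\bar\omega'_{P,m}/\bar\omega_{P,m}\to1$. If moreover $P\to\infty$, we get $I_P\sim(n/2)^P\int_0^\infty\pi p^2e^{-\pi^2Pp^2/2}\dd p$, which is \eqref{AI}. If $P/\Lambda^2\to y\in(0,\infty]$, then both $\Lambda^3\bar\omega_{P,m}$ and $\Lambda^3\bar\omega'_{P,m}$ are $O(m^2e^{-\delta m})$. Both converge to $\pi^4m^2e^{-\pi^4(m^2-1)y/2}$, read as $\pi^4\mathbf 1_{m=1}$ if $y=\infty$. All claims follow by dominated convergence.
\end{proof}

\begin{lemma}\label{armA}
Let $\psi$ be even, holomorphic and exponentially decaying on $\{|\Im p|\le\frac34+\delta|\Re p|\}$. For $P\ge0$,
$$\sum_{m\ge1}(-1)^{m+1}\bar\omega'_{P,m}\,\psi(p_m')=\bar A_P\big(e^{-\beta w}\psi(\ii\beta)+o(1)\big).$$
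Moreover $A_P\ge\delta e^{-\Lambda/2}I_P$, and the first formula of \eqref{AI} holds.
\end{lemma}
\begin{proof}
Suppose first that $P/\Lambda^2\to y\in(0,\infty]$, so that $\beta\to0$. For $t>0$, the series $\sum_{m\geq1}(-1)^{m+1}m^2e^{-m^2t}$ is positive. Indeed, it is half the derivative of $\sum_{m\in\mathbb Z}(-1)^me^{-m^2t}=\prod_{j\geq1}\tanh(jt/2)$. So $A_P\asymp I_P$, and the claims follow from Lemma~\ref{armI}.

Suppose now that $P=o(\Lambda^2)$. Then $\beta\Lambda\to\infty$ and $(\lambda(p_1')/\lambda(p_1))^P\to1$. With $f(p)=\lambda(p)^Pp\tanh(\pi p)\psi(p)$, the residue theorem and parity give
\begin{equation}\label{SW}
\frac\pi{\Lambda'}\sum_{m\ge1}(-1)^{m+1}f(p_m')=\frac1{2\ii}\int\frac{f(p)\,\dd p}{\sin\Lambda'p}.
\end{equation}
The contour runs from left to right, above the points $\pm p_m'$ and below $\ii/2$. If $P=0$, we push it to $\Im p=\frac34+\delta|\Re p|$. The pole at $\ii/2$ gives $e^{-\Lambda'/2}(\psi(\ii/2)+o(1))$, as claimed.

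If $P\ge1$, take the contour $p=t+\ii\beta+\ii\delta\max(|t|-1,0)$, $t\in\mathbb R$. On it, $1/\sin\Lambda'p\sim-2\ii e^{\ii\Lambda'p}=O(e^{-\beta\Lambda})$. For $|t|\le1$, set $t=v\cos(\pi\beta)/(\pi\sqrt P)$ and
$$Y=\frac{\cosh\pi p}{\cos\pi\beta}=\cosh\pi t+\ii\tan(\pi\beta)\sinh\pi t,\qquad |Y|^2=1+\frac{\sinh^2\pi t}{\cos^2\pi\beta}\ge1+\frac{v^2}P.$$
Then $f(p)=(n/2)^P\cos(\pi\beta)^{-P-1}Y^{-P-1}p\sinh(\pi p)\psi(p)$, and $\Lambda t=v\sqrt P\sin\pi\beta$.

For fixed $v$ we have $t/\beta\to0$, so $p\sinh\pi p\sim-\beta\sin\pi\beta$. The factor $Y^{-P-1}e^{\ii\Lambda t}$ tends to $(1+\ii v/\sqrt P)^{-P-1}e^{\ii v\sqrt P}$ if $P$ is fixed, and to $e^{-v^2/2}$ if $P\to\infty$. In both cases the integral of the limit over $v$ is equivalent to $2\pi\sqrt P\,P^Pe^{-P}/P!$. The normalized integrand is dominated by
$$C(1+|t|/\beta)^2(1+v^2/P)^{-(P+1)/2}\le C/(1+v^2).$$
The last bound holds because $|t|/\beta$ is bounded if $P\le\Lambda$, and is $O(|v|)$ if $P\geq\Lambda$. So the part $|t|\le1$ equals $e^{-\beta w}\psi(\ii\beta)+o(1)$ times the right-hand side of \eqref{AI}.

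For $|t|\ge1$ we have $|\cosh\pi p|\geq\sinh\pi|t|>10$. That part is $O((n/20)^Pe^{-\beta\Lambda})$, which is negligible. For $P\ge1$ the argument also applies to $\psi=1$, and proves \eqref{AI}. The lower bound on $A_P$ follows from \eqref{AI}, since $\beta^2\ge\delta/P$ and $\beta\le\frac12$.
\end{proof}

\subsection{Boundaries}
Let $x_*(\zeta)$ be the value of $x$ at $X=X_0^*\sech\zeta$, and
\begin{equation}\label{phi}
\varphi_L(p)=\frac1{2\pi}\int_{\mathbb R}\Big(1-\Big(\frac{x_*(\zeta)}{\gamma_*}\Big)^L\Big)\cos(p\zeta)\,\dd\zeta.
\end{equation}
It is positive on $\ii[0,\frac12]$, because $|x_*|<\gamma_*$. The first factor of the integrand is holomorphic and $O(e^{-|\Re\zeta|})$ for $|\Im\zeta|\le\delta(1+|\Re\zeta|)$. Deforming the contour to the edge of this region shows that $\varphi_L$ satisfies the assumptions of Lemma~\ref{armA}.

\begin{lemma}\label{bdry}
Evaluate all coefficients $\tilde f_m$ and forms $D_{\varepsilon,a}$ at $\Lambda'$.

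\emph{(a)} For fixed $L$ and $f=(x/\gamma_*)^L$, we have $\tilde f_m=(-1)^{m+1}\varphi_L(p_m')+O(\Lambda Me^{-\delta p_m})$.

\emph{(b)} Let $\ell=LM/\gamma_*$ be bounded below, $\ell'=\ell e^{-w}$ and $f=(x/\gamma_+')^L$. Then $\tilde f_m=O(\ell^{-1/2})$, and for bounded $p_m$,
$$\tilde f_m=\pi^{-1}e^{\ell'}K_{\ii p_m}(\ell')+o(\ell^{-1/2}).$$
Moreover $D_{+,a}(f)\sim\ell'^{\,a+1/2}/\sqrt{2\pi}$ and $D_{-,a}(f)=o(1)$.
\end{lemma}
\begin{proof}
(a) Put $\xi=\Lambda'+\zeta$. In a thin strip around the segment $[-\Lambda',\Lambda']$, we have $X=X_0^*\sech\zeta+O(M)$. So $f-1$ differs by $O(M)$ from the $2\Lambda'$-periodization of $(x_*/\gamma_*)^L-1$. Take Fourier coefficients, shifting the contour within the strip.

(b) Integrate along the segment $\xi=t\Lambda'$, $|t|\le1$, on which $|\cos p_m'\xi|\le1$. There $|\gamma_+'-x|\asymp M|\cosh\xi-1|$. Where this is small, the argument of $1-x/\gamma_+'$ is within a small constant of $-(1-|t|)\Im w$, so it stays away from $\pm\frac\pi2$. Elsewhere, $x$ is close to a compact subset of $(-\gamma_*,\gamma_*)$. Hence $|f|\le\exp(-\delta\ell|\cosh\xi-1|)$. For bounded $\xi$, $\ln f\sim-\ell'(\cosh\xi-1)$. Rescale $\xi$ by $\sqrt\ell$ and use dominated convergence, together with $2K_{\ii p}(\ell)=\int_{\mathbb R}e^{-\ell\cosh\xi}\cos(p\xi)\dd\xi$.

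Finally, $D_{\varepsilon,a}(x^L)$ is the coefficient of $x^{-L-1}$ in $B_{\varepsilon,a}$. We have $L\to\infty$, and $|\gamma_-'/\gamma_+'|$ stays below a constant less than $1$. Singularity analysis at $\gamma_+'$ gives the last claims.
\end{proof}

Define $k_{P,a}(\ell)=\pi^{-1}\int\Pi_a(p)K_{\ii p}(\ell)\,\varpi_P(\dd p)$ for $P\geq0$, and $k_{\infty,a}=\pi^{-1}\Pi_a(0)K_0$.

\begin{lemma}\label{bessel}
We have $k_{0,a}(\ell)=\ell^{a+1/2}e^{-\ell}/\sqrt{2\pi}$. For every $P\le\infty$, the function $\ell^{-a-1/2}k_{P,a}(\ell)$ is the Laplace transform of a non-zero positive measure on $[1,\infty)$.
\end{lemma}
\begin{proof}
We use two classical integrals \cite{GR}, where $\mathsf P$ is the Legendre function:
\begin{gather*}
\int_0^\infty p\tanh(\pi p)K_{\ii p}(\ell)\,\mathsf P_{-1/2+\ii p}(y)\,\dd p=\sqrt{\pi\ell/2}\;e^{-\ell y},\\
\frac{K_{\ii p}(\ell)}{\cosh\pi p}=\frac1\pi\int_0^\infty\frac{e^{-\ell(1+y)}}{\sqrt y\,(1+y)}K_{\ii p}(\ell y)\,\dd y.
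\end{gather*}
Since $(-\partial_y)^a\mathsf P_{-1/2+\ii p}(1)=\Pi_a(p)$, the first gives $k_{0,a}$. The second gives
$$k_{P+1,a}(\ell)=\frac n{2\pi}\int_0^\infty\frac{e^{-\ell(1+y)}}{\sqrt y\,(1+y)}k_{P,a}(\ell y)\,\dd y,$$
and we conclude by induction. For $P=\infty$, use $K_0(\ell)=\int_0^\infty e^{-\ell\cosh\xi}\dd\xi$ and the fact that $\ell^{-a-1/2}$ is completely monotone.
\end{proof}

\subsection{Fixed nesting graph}
Write $\mathscr F_{\G,P}=\Phi\Psi$. By Lemmas~\ref{armI} and~\ref{bdry}, the formula of Proposition~\ref{exact} continues $\Psi$ holomorphically to $|\Im\Lambda|\le\frac\pi2-\delta$ with $\Re\Lambda$ large, and hence to the sector \eqref{sector}.

\begin{proposition}\label{canon}
Uniformly in $P$ and in the macroscopic perimeters such that $\ell_i:=L_iM/\gamma_*$ is bounded below, we have $\Psi(\Lambda+w)=\Psi_w+o(\Psi_0)$ and $|\Psi_w|\le C\Psi_0$. Here, with $p_i=\ii\beta_i$ for $i\in\pS$,
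\begin{multline*}
\Psi_w=\frac{\kappa^\chi\,e^{w(\chi(1+\nu)-\sum_{\pS}\beta_i)}}{|\Aut\G|\,\lambda(p_1)^{|P|}}\prod_{i\in\pS}A_{P_i}\varphi_{L_i}(\ii\beta_i)\\ \times\int\mathcal V_\G(p)\prod_{i\in\pL}\frac{e^{\ell_ie^{-w}}}\pi K_{\ii p_i}(\ell_ie^{-w})\prod_{e\in E\cup\pL}\varpi^\Lambda_{P_e}(\dd p_e).
\end{multline*}
Up to factors bounded by powers of $2+\sum\ell_i$, $\Psi_0$ equals $\kappa^\chi\prod_{\pS}\bar A_{P_i}\prod_{E\cup\pL}\bar I_{P_e}$.
\end{proposition}
\begin{proof}
Divide each factor $\mathcal E_e$, $\mathcal L_i$ in Proposition~\ref{exact} by its share of $\Phi$. Assign it a \emph{size}: $\bar I_P$ for an edge, $\bar A_P$ for a microscopic leg, $\bar I_P\ell^{-1/2}$ for a macroscopic leg with $P\ge1$, and $\ell^{a+1/2}$ for a macroscopic leg with $P=0$.

When its signs are $+$, each factor equals the corresponding factor of $\Psi_w$, up to $o({\rm size})$. For edges, this follows from Lemmas~\ref{vert} and~\ref{armI}. For macroscopic legs, use in addition Lemmas~\ref{bdry}(b) and~\ref{bessel}. For microscopic legs, use Lemma~\ref{bdry}(a) and Lemma~\ref{armA} with $\psi=\Pi_a\varphi_L$; the errors are $O(\Lambda M\bar I_P)=o(\bar A_P)$.

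For any signs, each factor is $O({\rm size})$. For a microscopic leg with sign $-$, the bound is $O(M^{1/2}\bar I_P)=O(\bar A_P)$. By Lemma~\ref{vert}, the product of the vertex coefficients is $\kappa^\chi e^{w\chi(1+\nu)}(\prod_v\mathsf v_{\hh_v}(a)+o(1))$ if all signs are $+$, and $o(\kappa^\chi)$ otherwise.

It remains to see that $\Psi_0$ is at least of the order of $\kappa^\chi$ times the largest product of sizes. At $w=0$, the factors of edges and macroscopic legs are positive and comparable to their size. For macroscopic legs with $P\geq1$ this follows along subsequences: from Lemma~\ref{bessel} if $\ell$ is bounded, and from $\sqrt\ell\,e^\ell K_{\ii p}(\ell)\to\sqrt{\pi/2}$ if $\ell\to\infty$. The factor of a microscopic leg is nonnegative, as $\Pi_a(\ii\beta)\ge0$, and is comparable to its size when $a=0$. Setting $a=0$ on these legs does not change the sizes, and keeps $\prod_v\mathsf v_{\hh_v}(a)>0$. This concludes the proof.
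\end{proof}

In particular $|\Psi(\Lambda+w)|\le C\Psi(\Lambda)$ for $|\Re w|\le1$. Decreasing $\Lambda$ increases the $\ell_i$, so we may iterate. For $\Re w\le1$, $\Re(\Lambda+w)$ large enough and $|\Im w|\le\frac\pi2-\delta$, we obtain
\begin{equation}\label{tame}
|\Psi(\Lambda+w)|\le Ce^{C|w|}\,\Psi(\Lambda).
\end{equation}

\section{Large volume asymptotics}\label{S6}

\subsection{Arms up to $\ln^3V$}

\begin{proof}[Proof of Theorem~\ref{T2}]
In Cauchy's formula for $Z_V$, deform the contour to $u=1-s/V$ with $s\in\mathcal H$, $|s|\le\delta_0V$, completed in the region $|u|\ge1+\delta_1$. This is allowed by Lemma~\ref{bubble}(b) and \eqref{sector}.

In the sector, for $|s|\ge1$, we have $\Re\Lambda(u)\le\Lambda_V+1$ and $|\gamma_+(u)|\le\gamma_*$. As $\Im\Lambda(u)$ is bounded, we also have $|\lambda_1(u)|\le\lambda_1(u_V)(1+C\Lambda_V^{-3})$. Hence $|\Phi(u)|\le C\Phi(u_V)$, and \eqref{tame} gives
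$$|\mathscr F_{\G,P}(u)|\le C|s|^C\mathscr F_{\G,P}(u_V).$$
On $\mathcal H$ we have $|u|^{-V}\le Ce^{-\delta|s|}$. By this bound and Lemma~\ref{bubble}(b), the rest of the contour contributes $O(e^{-\delta V})\mathscr F_{\G,P}(u_V)$.

For fixed $s$, \eqref{sector} gives $\Lambda(u)=\Lambda_V+w$ with $w\to-\frac c2\ln s$. Expanding $\ln\cosh(\pi^2/\Lambda)$, we find
$$\Phi(u)\sim\gamma_*^{|L|}\,\lambda_1(u_V)^{|P|}\,s^{-c\pi^4|P|/(2\Lambda_V^3)}\prod_{i\in\pL}e^{-\ell_is^{c/2}}.$$
Proposition~\ref{canon} and dominated convergence now give the announced formula, with an additive error $o(\mathscr F_{\G,P}(u_V)/V)$.

It remains to prove that the integral in the theorem, divided by $\prod I_{P_e}$, has only positive limit points. Along a subsequence, $\eta$ and the $\beta_i$ converge, and each $P_e$ is constant or tends to infinity. By Lemma~\ref{armI}, the limit is a combination of the integrals
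$$\int_{\mathcal H}\frac{\dd s}{2\ii\pi}\,e^ss^{-\eta}\prod_{i\in\pL}k_{P_i,a_i}(\ell_is^{c/2}),$$
with nonnegative coefficients, the one for $a=0$ being positive. By Lemma~\ref{bessel}, each is a positive mixture of the integrals
$$\int_{\mathcal H}\frac{\dd s}{2\ii\pi}\,e^ss^{-\eta'}e^{-ys^{c/2}},\qquad y\ge0,\qquad \eta'=\eta-\frac c2\sum_{i\in\pL}\big(a_i+\tfrac12\big).$$
The degree bounds at the vertices give
$$\sum_{\pL}(a_i+\tfrac12)+\sum_{\pS}\beta_i\le\sum_v\big(3\hh_v-3+\tfrac32d_v\big)=\tfrac32\chi<(1+\nu)\chi,$$
so $\eta'>0$. The last integral is then the value at $t=1$ of the convolution of $t^{\eta'-1}/\Gamma(\eta')$ with a one-sided stable law of index $c/2<1$ (a Dirac mass if $y=0$). It is positive.
\end{proof}

\subsection{The limit law}

\begin{proof}[Proof of Theorem~\ref{T1}]
Take $\Lambda=\Lambda_V$. We have
$$Z_V\le u_V^{-V}\mathscr F_{\G,P}(u_V)\le\gamma_*^{|L|}V^Ce^{-\delta|P|/\Lambda^2}.$$
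So the range $|P|\ge B\Lambda^3$ is negligible if $B$ is large enough. In the complementary range, Theorem~\ref{T2} shows that $Z_V$ is comparable to
$$V^{-1}\gamma_*^{|L|}\kappa_V^\chi\prod_{\pS}A_{P_i}\prod_{E\cup\pL}I_{P_e}.$$
By Lemma~\ref{armI}, $I_P\le CP^{-3/2}(n/2)^P$, which is summable.

To sum the $A_P$, apply \eqref{SW} to $f=p\tanh(\pi p)\lambda/(1-\lambda)$, and push the contour upwards. If $n<2$, the first pole is at $\ii b$. If $n=2$, there is instead an extra term $\pi f(0)/(2\Lambda)=1/\Lambda$. The next pole is at $\ii/2$. Thus
$$\sum_{P\ge0}A_P\sim\frac b{\sinh b\Lambda}\qquad(\text{read as }1/\Lambda\text{ if }b=0).$$
Consider the probability law proportional to $A_P$. For $n<2$, $J$ has its minimum $0$ at $y=\cot\pi b$, and $J''(y)=1/(y(1+y^2))$. So \eqref{AI} shows that this law has the announced Gaussian density as local limit. For $n=2$, the proof of Lemma~\ref{armI} shows that $T=\pi^2P/\Lambda^2$ has the local limit density $\pi^2\sum_{m\ge1}(-1)^{m+1}m^2e^{-\pi^2m^2T/2}$. This is the density of the Bessel hitting time, and $\Lambda\sim\frac12\ln V$. Both densities have mass $1$, so by Scheff\'e's lemma no mass escapes.

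On the bulk of these laws, $\beta_i\to b$ and $\eta\to\eta_0$. Hence, by Theorem~\ref{T2} and dominated convergence,
\begin{equation}\label{total}
\sum_{(P_i)_{i\in\pS}}Z_V(\G,P)\sim\frac{\gamma_*^{|L|}\kappa_V^\chi}V\prod_{i\in\pS}\frac{b\,\varphi_{L_i}(\ii b)}{\sinh b\Lambda_V}\cdot W(\G,P),
\end{equation}
and this may be summed over the remaining lengths. The product form of the equivalent gives the independence.
\end{proof}

If a microscopic leg is required to have $P_i=0$, the same proof applies. Its factor in \eqref{total} becomes $e^{-\Lambda_V/2}\varphi_{L_i}(\ii/2)$, and $b$ is replaced by $\frac12$ for this leg in $p_i$ and $\eta_0$. This gives \cite[Theorem 1.2]{BGF}, without marked points, with an explicit positive constant.

\begin{proof}[Proof of Corollary~\ref{cor}]
The total weight of an edge whose ends are trivalent of genus $0$ is
\begin{align*}
\sum_{P\ge1}\varpi_P(\mathbb R_+)&=\int_0^\infty p\Big(\frac{\sinh\pi p}{\cosh\pi p-\cos\pi b}-\tanh\pi p\Big)\dd p\\
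&=\frac2{\pi^2}\sum_{j\ge1}\frac{\cos j\pi b-\cos(j\pi/2)}{j^2}=\frac{(1-2b)(3-2b)}8.
\end{align*}
For the sphere, three graphs have this weight, and the fourth has weight $\mathcal V_{0,4}(\ii b,\dots,\ii b)$. Since $\nu^2-b^2=2\nu-1$, the sum is $1+\nu-3b$. For the torus, one graph has half this weight, and the other has weight $\mathcal V_{1,1}(\ii b)=(2\nu-1)/48$.

For six boundaries, take a four-valent vertex joined by two edges to two trivalent vertices. Then $W$ is proportional to $\varpi_{P_1}(\mathbb R_+)\varpi_{P_2}(\mathbb R_+)(s_{P_1}+s_{P_2}+{\rm const})$, where $s_P$ is the mean of $p^2$ under the normalized $\varpi_P$. As $s_P$ is positive and tends to $0$, this is not a product.
\end{proof}

\subsection{Arms beyond $\ln^3V$}

\begin{proof}[Proof of Theorem~\ref{T3}]
Since $x(\xi)$ is monotone on $[0,\Lambda]$, we have $\langle x,e_1\rangle\ne0$. So the series of cylinders with perimeters $1,1$ and $P$ separating loops satisfies
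\begin{equation}\label{cyl}
\langle x,\mathcal T^Px\rangle\asymp\lambda_1^P,
\end{equation}
locally uniformly in $u\in(0,1)$. Hence $\ln\lambda_1$ is convex in $\ln u$, and so is $\ln\gamma_+$. As $u\to0$, the two cuts have length $\asymp\sqrt u$ in the coordinate $X$, so $\lambda_1\asymp u$, while $\gamma_+\asymp\sqrt u$. As $u\to1$ in the sector,
\begin{equation}\label{dlam}
\partial_u\ln\lambda_1\sim\frac{c\pi^4}{2\Lambda^3(1-u)},\qquad \partial_u\ln\gamma_+=O\Big(\frac M{1-u}\Big).
\end{equation}
So $u\partial_u\ln\Phi$ increases from $|P|+|L|/2$ to $+\infty$. It equals $V$ at a unique point $r$, which stays away from $0$. Put $\Sigma^2=(u\partial_u)^2\ln\Phi(r)$. We must show that
\begin{equation}\label{goal}
\int_{-\pi}^\pi\frac{\mathscr F_{\G,P}(re^{\ii\phi})}{\mathscr F_{\G,P}(r)}\,e^{-\ii V\phi}\,\dd\phi\sim\frac{\sqrt{2\pi}}\Sigma.
\end{equation}

\emph{Case $r\to1$.} Let $\theta=V(1-r)$. By \eqref{dlam} at $u_V$ and convexity, $r<u_V$. By \eqref{sector}, $|L|M(r)=O(\theta^{c'})$ for some $c'<1$. The equation for $r$ therefore gives
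\begin{equation}\label{theta}
\theta\sim\frac{c\pi^4|P|}{2\Lambda(r)^3}\to\infty.
\end{equation}
On the disk $|u-r|\le(1-r)/2$, both $\partial_u\ln\Phi$ and $|P|\partial_u\ln\lambda_1$ are equivalent to $\theta/(1-u)$. So $\Sigma^2\sim\theta/(1-r)^2$, and for $|\phi|\le(1-r)/4$,
$$\ln\frac{\Phi(re^{\ii\phi})}{\Phi(r)}-\ii V\phi=-\frac{\Sigma^2\phi^2}2\Big(1+O\Big(\frac{|\phi|}{1-r}\Big)\Big).$$
On the same disk $\Psi/\Psi(r)$ is bounded, by \eqref{tame}. By Cauchy's estimate it tends to $1$ for $\phi=O(1/\Sigma)$. So the arc $|\phi|\le\delta(1-r)$ gives the right-hand side of \eqref{goal}. At its ends, $|\lambda_1/\lambda_1(r)|^{|P|}\le e^{-\delta'\theta}$ for some $\delta'>0$.

For $\delta(1-r)\le\phi\le\delta_0$, with $\delta_0$ small, \eqref{dlam} gives
$$\partial_\phi\ln|\lambda_1(re^{\ii\phi})|=-\Im(u\partial_u\ln\lambda_1)\le-\frac{\delta'}{\Lambda(r)^3\,\phi}.$$
Also $|\gamma_+(re^{\ii\phi})|\le\gamma_+(r)$, by positivity of the coefficients of $\mathfrak s$ and $\mathfrak r^2$. With \eqref{tame}, the integrand is at most $Ce^{-\delta'\theta}\big(\phi/(\delta(1-r))\big)^{C-\delta''\theta}$ for some $\delta''>0$. This arc and its conjugate contribute $o(1/\Sigma)$. For $|\phi|\ge\delta_0$, Lemma~\ref{bubble}(a) bounds the integrand by $e^{-\delta|P|}=o(1/V)$, and $\Sigma=O(V)$. This proves \eqref{goal}.

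\emph{Case $r\to r_0<1$.} Then $|P|\asymp V$. We claim that $|\Psi(u)|\le C\Psi(r)$ on a fixed complex disk around $r_0$. The macroscopic perimeters are all comparable to some $\bar L$. Let $j$ be the number of macroscopic legs with $P_i\geq1$, and $j_v$ the number of macroscopic legs at $v$ with $P_i=0$. Put
$$\Xi=\bar L^{-j/2}\prod_{v:\,j_v\ge1}\bar L^{\,3\hh_v-3+d_v+j_v/2}.$$
In Proposition~\ref{exact}, for $u$ near $r_0$, each sum over $m$ is dominated by its term $m=1$. The Fourier coefficients of $(x/\gamma_+)^L$ are $O(L^{-1/2})$. Singularity analysis gives $D_{+,a}(x^L)\asymp\gamma_+^LL^{a+1/2}$ and $D_{-,a}(x^L)=O(\gamma_+^LL^{-1/2})$. Hence $|\Psi(u)|\le C\Xi$.

For a lower bound at $u=r$, keep in the gluing formula only the terms in which the first and last rings of each arm have both sides of length $1$. By \eqref{cyl}, the chain of rings of an arm then weighs at least $\delta\lambda_1^{P_e}$. A macroscopic leg with $P_i\geq 1$ also has a final cylinder, of weight $\langle x,x^L\rangle\asymp\gamma_+^LL^{-1/2}$. A vertex with $j_v=0$ has a positive weight, since all $G_l>0$. A vertex with $j_v\ge1$ is dominated by the terms whose whole degree $3\hh_v-3+d_v$ is carried by its macroscopic legs. These terms are positive, by Lemma~\ref{struct} and because $D_{+,0}(x^l)>0$ for $l\ge1$. Hence $\Psi(r)\ge\delta\Xi$, which proves the claim.

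For $\phi=t/\sqrt V$ with $t$ fixed, the integrand of \eqref{goal} is therefore $e^{-\Sigma^2t^2/(2V)}+o(1)$. By Lemma~\ref{bubble}(a) it is dominated by $e^{-\delta t^2}$. This forces $\Sigma^2\asymp V$, and proves \eqref{goal}.

\emph{Logarithmic asymptotics.} In both cases $\Psi(r)=V^{O(1)}$, by Proposition~\ref{canon} or by the claim. With \eqref{total},
$$\ln\mathbb P_V[\G,P]=|P|\ln\lambda_1(r)+|L|\ln\frac{\gamma_+(r)}{\gamma_*}-V\ln r+O(\ln V).$$
If $|P|/V\to y\in(0,1)$, the result follows since $|L|=o(V)$. If $|P|=o(V)$, then $r\to1$. By \eqref{theta}, the last three terms are $o(|P|/\Lambda(r)^2)$, and $\Lambda(r)\sim\frac c2\ln(V/|P|)$. We conclude with $\ln\lambda_1(r)=\ln\frac n2-(1+o(1))\,\pi^4/(2\Lambda(r)^2)$.
\end{proof}

\end{document}
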